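\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\sn}{\mathbb S^{n}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[The $L_p$ dual Christoffel-Minkowski problem]
{A short existence proof for the $L_{p}$ dual Christoffel-Minkowski problem with $1<p<q\leq k+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cabezas-Moreno and Hu on even, smooth, strictly convex solutions of the $L_p$ dual Christoffel-Minkowski problem for $1<p<q\leq k+1$. The main tool is an inequality of Aubin-Yau type for $\sigma_k$ on the positive cone, which follows from one application of the Cauchy-Schwarz inequality. The principal radii are bounded above and below by means of smooth test functions, and no classification of isotropic solutions is needed.
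\end{abstract}

\maketitle

\section{Introduction}

Given integers $1\leq k\leq n$, real numbers $p,q$ and a positive function $f$ on the unit sphere, the $L_p$ dual Christoffel-Minkowski problem asks for a convex body in $\R^{n+1}$ whose support function $h$ solves
\begin{equation}\label{PQ}
\sigma_{k}(\nabla^{2}h+hI)=fh^{p-1}(h^{2}+|\nabla h|^{2})^{\frac{k+1-q}{2}}\quad\text{on }\sn.
\end{equation}
Here $\nabla$ is the covariant derivative of $\sn$, and $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues.

For $p=1$ and $q=k+1$ this is the Christoffel-Minkowski problem, for which Guan-Ma \cite{GM03} obtained convex solutions through a full rank theorem. Its $L_p$ version, still with $q=k+1$, was treated by Hu-Ma-Shen \cite{HMS04} for $p\geq k+1$ and by Guan-Xia \cite{GX18} for $1<p<k+1$ and even data. For $k=n$, \eqref{PQ} is the $L_p$ dual Minkowski problem of Lutwak-Yang-Zhang \cite{LYZ18}; see also Huang-Zhao \cite{HZ18}.

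For general $k$, existence results with $p\geq q$ are due to Ding-Li \cite{DL23} and Chen-Tu-Xiang \cite{CTX25}. For $p<q$, Cabezas-Moreno and Hu \cite{CH25} proved the following theorem, of which Li-Liu \cite{LL26} have since given a capillary version.

\begin{theo}\label{Thm1}
Let $1\leq k\leq n$ and $1<p<q\leq k+1$, and let $f\in C^\infty(\sn)$ be positive and even. If $k<n$, assume that
\begin{equation}\label{f1}
\nabla^{2}\bigl(f^{-\frac{1}{k+p-1}}\bigr)+f^{-\frac{1}{k+p-1}}I\geq 0.
\end{equation}
Then \eqref{PQ} has a positive even solution $h\in C^\infty(\sn)$ with $\nabla^2h+hI>0$.
\end{theo}

The case $k<n$ is the main result \cite[Theorem 1.1]{CH25}. The case $k=n$ is the existence part of \cite[Theorem 1.2]{CH25}; we do not consider the uniqueness part. Our purpose is to give a simpler proof. It keeps the scheme of \cite{CH25}, a priori estimates followed by a degree argument, but replaces three of its steps.

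The first and longest is the $C^2$ estimate, which is delicate because the right side of \eqref{PQ} contains $\nabla h$. Following Guan-Ren-Wang \cite{GRW15} and Li-Ren-Wang \cite{LRW16}, the proof in \cite{CH25} uses a high power sum of the eigenvalues of $b=\nabla^2h+hI$ and an induction on the gaps between them. Chu's simplification \cite{Chu21} of \cite{GRW15}, adapted to the sphere in \cite{CTX25}, uses a perturbed largest eigenvalue and keeps the induction. Recent work on nonconvex solutions \cite[Lemma 2.1]{RWY26} controls the largest eigenvalue through a concavity inequality of Dong-Xu-Zhang \cite{DXZ26} and a contact lemma from \cite{BCD17}. We show that for convex solutions the trace suffices. If $b>0$ and $L$ is the second order part of the linearization of $\log\sigma_k(b)$, then
\begin{equation}\label{AY}
L\log\tr b\geq\frac{\Delta\log\sigma_k(b)-nk}{\tr b}.
\end{equation}
For $k=n$ this is the real form of the inequality of Aubin \cite{Au78} and Yau \cite{Y78}. For $k=2$, related inequalities for the trace appear in the work of Shankar-Yuan \cite{SY25}. We do not know an earlier source for general $k$. The algebra behind \eqref{AY} is Lemma \ref{Key}, whose proof involves no cases and no small parameters.

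The second step is strict convexity, obtained in \cite{CH25} by the viscosity method of Bryan-Ivaki-Scheuer \cite{BIS23}. We bound the smooth function $\tr b^{-1}$ by the classical maximum principle instead. Inverse concavity and \eqref{f1} play the same roles here as in the constant rank theorems of \cite{GM03,HMS04,BG09,CH25}. Quantitative forms of such theorems were proved earlier by Sz\'ekelyhidi-Weinkove \cite{SW21}.

The third step is the computation of the degree. In \cite{CH25} it rests on a uniqueness theorem for constant $f$, derived from the local Aleksandrov-Fenchel inequality. We use the homogeneity of \eqref{PQ} to deform it to $\sigma_k(b)=\binom nk h^{k+1}$, where uniqueness is immediate.

The $C^0$ estimate is not new. It is a condensed form of the argument in \cite{CH25}, which comes from Guan \cite{Gu23} and Hu-Ivaki \cite{HI24}, and we prove it in full. Beyond basic formulas for support functions, we quote only the concavity of $\log\sigma_k$, the Evans-Krylov and Schauder estimates, and the degree modulo $2$.

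Section \ref{Sec2} fixes notation and states these facts. Section \ref{Sec3} contains the estimates and the proof of Theorem \ref{Thm1}.

\section{Preliminaries}\label{Sec2}

\subsection{Basics on convex bodies}
We refer to Schneider \cite{S14} for background. A positive function $h\in C^\infty(\sn)$ with $b=\nabla^2h+hI>0$ is the support function of a smooth, strictly convex body $K$ containing the origin in its interior. The point of $\partial K$ with outer normal $x$ is $\nabla h(x)+h(x)x$. Its norm is
\[
\rho=(h^2+|\nabla h|^2)^{1/2},\qquad\text{and}\qquad h\leq\rho\leq\max_{\sn}h.
\]

Every pointwise computation is made in an orthonormal frame in which $b=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ at the point considered. Covariant derivatives are written $h_i$, $h_{ij}$, $b_{ij;l}$ and so on. The tensor $b_{ij;l}$ is totally symmetric, and the Ricci identity gives
\begin{equation}\label{Ric}
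b_{ll;ii}=b_{ii;ll}+\lambda_l-\lambda_i.
\end{equation}
Differentiation of $\rho^2$ yields
\begin{equation}\label{rho}
\tfrac12(\rho^2)_l=\lambda_lh_l,\qquad
\tfrac12(\rho^2)_{ll}=\sum_ih_ib_{ll;i}+\lambda_l^2-h\lambda_l.
\end{equation}

\subsection{The $k$-th elementary symmetric function}
Let $\Gamma_k$ be the cone of symmetric matrices with $\sigma_1,\dots,\sigma_k>0$. The operator $\log\sigma_k$ is elliptic and concave on $\Gamma_k$; see \cite{CNS85}.

Let $b=\operatorname{diag}(\lambda_1,\dots,\lambda_n)>0$ and $H=\tr b$. We write $(\lambda|i)$ and $(\lambda|ij)$ for $\lambda$ with the indicated entries replaced by zero, and we set $\sigma_0=1$, $\sigma_{-1}=0$. Put
\[
a_i=\frac{\sigma_{k-1}(\lambda|i)}{\sigma_k(\lambda)},\qquad
c_{ij}=\frac{\sigma_{k-2}(\lambda|ij)}{\sigma_k(\lambda)}\geq 0\quad(i\neq j),\qquad c_{ii}=0,
\]
and define a symmetric bilinear form on $\R^n$ by
\[
B(y,z)=\Bigl(\sum_ia_iy_i\Bigr)\Bigl(\sum_ja_jz_j\Bigr)-\sum_{i,j}c_{ij}y_iz_j.
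\]
Let $\xi$ be a symmetric matrix with diagonal $y$. The first and second derivatives of $\log\sigma_k$ at $b$ in the direction $\xi$ are $\sum_ia_iy_i$ and $-Q(\xi)$, where
\begin{equation}\label{Q}
Q(\xi)=B(y,y)+\sum_{i,j}c_{ij}\xi_{ij}^2.
\end{equation}
Concavity in diagonal directions shows that $B$ is positive semidefinite.

\begin{prop}\label{Basic}
For all $i,j$ we have
\begin{enumerate}
\item[(i)] $\sum_la_l\lambda_l=k$ and $\sum_lc_{il}\lambda_l=(k-1)a_i$;
\item[(ii)] $0<a_i\lambda_i\leq1$ and $a_i-c_{ij}\lambda_j=a_j-c_{ij}\lambda_i\geq0$;
\item[(iii)] $\sum_la_l\lambda_l^2\geq kH/n$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) is Euler's identity. In (ii), $1-a_i\lambda_i=\sigma_k(\lambda|i)/\sigma_k(\lambda)$, and for $i\neq j$ both sides of the equality are $\sigma_{k-1}(\lambda|ij)/\sigma_k(\lambda)$. By (ii), $a_i\lambda_i-a_j\lambda_j=(a_i-c_{ij}\lambda_j)(\lambda_i-\lambda_j)$, so the numbers $a_l\lambda_l$ are ordered like the $\lambda_l$. Chebyshev's sum inequality and (i) now give (iii).
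\end{proof}

The next statement is the well-known inverse concavity of $\sigma_k^{1/k}$; compare \cite{U91}.

\begin{prop}\label{Inv}
Every symmetric matrix $\xi$ satisfies
\[
Q(\xi)+\frac1k\Bigl(\sum_ia_i\xi_{ii}\Bigr)^2\leq2\sum_{i,j}\frac{a_i}{\lambda_j}\xi_{ij}^2.
\]
\end{prop}

\begin{proof}
Let $y_i=\xi_{ii}$. The function $\tau\mapsto\log\sigma_k(\lambda_1e^{\tau y_1/\lambda_1},\dots,\lambda_ne^{\tau y_n/\lambda_n})$ is the logarithm of a sum of exponentials, hence convex. At $\tau=0$ this gives $B(y,y)\leq\sum_ia_iy_i^2/\lambda_i$. By the Cauchy-Schwarz inequality, $(\sum_ia_iy_i)^2\leq k\sum_ia_iy_i^2/\lambda_i$. For the off-diagonal terms in \eqref{Q}, use $c_{ij}\leq a_i/\lambda_j$.
\end{proof}

\subsection{Regularity and degree}
We use the Evans-Krylov and Schauder theories in the following form; see \cite[Theorem 17.14, Lemma 17.16 and Chapter 6]{GT}.

\begin{prop}\label{Reg}
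Let $h\in C^{2,\alpha}(\sn)$ solve $\log\sigma_k(b)=\Psi(x,h,\nabla h)$, with $\Psi$ smooth on an open set. Suppose that $b$ and $(x,h,\nabla h)$ take values in compact subsets of $\Gamma_k$ and of that open set. Then $h$ is smooth, and $\|h\|_{C^3}$ is bounded in terms of $n$, $k$, these compact sets, and bounds for $\Psi$ and its derivatives near the second one.
\end{prop}

We also need the homotopy invariance of the degree modulo $2$ for Fredholm maps \cite{Sm65}; see also \cite{FPR94}.

\begin{prop}\label{Deg}
Let $\mathcal X,\mathcal Y$ be Banach spaces, $\mathcal O\subset\mathcal X$ an open set, and $\Phi:[0,1]\times\mathcal O\to\mathcal Y$ a smooth map. Suppose that $D_h\Phi(t,h)$ is always Fredholm of index zero and that $\Phi^{-1}(0)$ is compact. If $\Phi(0,\cdot)$ has exactly one zero, and $D_h\Phi$ is invertible there, then $\Phi(1,\cdot)$ has a zero.
\end{prop}

The usual properness hypothesis is automatic here. Indeed, Fredholm maps are locally proper, so $\Phi$ is proper on $[0,1]\times\overline U$ for a small neighbourhood $U$ of the projection of $\Phi^{-1}(0)$ to $\mathcal O$.

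\section{Existence of solutions}\label{Sec3}

Assume the hypotheses of Theorem \ref{Thm1}. For $t\in[0,1]$ put
\[
g=1-t+tf^{-\frac1{k+p-1}},\qquad m=(1-t)(k+1)+t(p-1),\qquad s=t(k+1-q).
\]
Then $m\geq p-1>0$ and $s\geq0$, and $\nabla^2g+gI\geq0$ if $k<n$. Writing $\bar h$ for the mean value of $h$ over $\sn$, we consider
\begin{equation}\label{Et}
\sigma_k(b)=\binom nk\,\bar h^{\,k+1-m-s}\,g^{-(k+m)}h^m\rho^s.
\end{equation}
At $t=1$ this is \eqref{PQ} up to a constant factor. The power of $\bar h$ makes the right side homogeneous of degree $k+1$ for every $t$.

In the estimates below, a \emph{solution} is a positive, even, smooth solution of \eqref{Et} with $b>0$, for some $t\in[0,1]$. The letter $C$ stands for positive constants depending only on $n,k,p,q$ and $f$. We write $R=\max h$, $r=\min h$ and
\[
\psi:=\log\sigma_k(b)=\varphi+s\log\rho,\qquad
\varphi=m\log h-(k+m)\log g+\mathrm{const}.
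\]
Let $Lu=\sum_{i,j}\frac{\partial\log\sigma_k}{\partial b_{ij}}u_{ij}$, so that $Lu=\sum_ia_iu_{ii}$ in our frame. Differentiating $\psi=\log\sigma_k(b)$ twice and using \eqref{Ric}, we find
\begin{equation}\label{Lb}
\psi_l=\sum_ia_ib_{ii;l},\qquad
\sum_ia_ib_{ll;ii}=\psi_{ll}+Q(\nabla_lb)+\lambda_l\sum_ia_i-k.
\end{equation}
Also $Lh=k-h\sum_ia_i\leq k$. With $V=s\rho^{-2}\nabla h$, \eqref{rho} and \eqref{Lb} give
\begin{equation}\label{Lrho}
L\rho^2=2\sum_ia_i\lambda_i^2-2kh+2\langle\nabla h,\nabla\varphi\rangle+\langle V,\nabla\rho^2\rangle.
\end{equation}

We start with the weighted gradient estimate of \cite{Gu23,HI24,CH25}.

\begin{lem}\label{Grad}
Let $\gamma=(p-1)/k\in(0,1)$. Every solution satisfies $\rho^2\leq CR^{2-\gamma}h^\gamma$.
\end{lem}

\begin{proof}
Since $\langle V,\nabla\rho^2\rangle=2s\rho^{-2}\sum_i\lambda_ih_i^2\geq0$, \eqref{Lrho} gives
\[
L\rho^2\geq2m\frac{|\nabla h|^2}{h}-C|\nabla h|-2kh\geq2(p-1)\frac{\rho^2}{h}-C\rho.
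\]
Since $0<\gamma<1$, we have $Lh^\gamma\leq\gamma h^{\gamma-1}Lh\leq(p-1)h^{\gamma-1}$. Let $M=\max\rho^2/h^\gamma$. At a point where $M$ is attained, $\rho^2-Mh^\gamma$ has its maximum value $0$, and therefore
\[
0\geq L(\rho^2-Mh^\gamma)\geq(p-1)\frac{\rho^2}{h}-C\rho.
\]
Thus $\rho\leq Ch$ at that point, and $M\leq CR^{2-\gamma}$.
\end{proof}

\begin{lem}\label{C0}
Every solution satisfies $1/C\leq h\leq\rho\leq C$.
\end{lem}

\begin{proof}
We first bound $R/r$; compare \cite[Lemma 3.1]{Gu23}. Choose $Z\in K$ with $|Z|=R$ and $e\in\sn$ with $h(e)=r$. As $K=-K$, we may assume $\langle Z,e\rangle\geq0$. Take $\tau>0$ with $Y=Z/2+\tau e\in\partial K$. Then $|Y|\geq R/2$ and $\tau\leq\langle Y,e\rangle\leq r$. If $x$ is the outer normal at $Y$, then $\rho(x)=|Y|$ and
\[
h(x)=\langle Y,x\rangle\leq\tfrac12h(x)+r.
\]
Hence $h(x)\leq 2r$. Lemma \ref{Grad} at $x$ gives $R^2/4\leq CR^{2-\gamma}(2r)^\gamma$, that is, $R\leq Cr$.

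Thus $h$, $\bar h$ and $\rho$ are all comparable to $R$, and \eqref{Et} gives $R^{k+1}/C\leq\sigma_k(b)\leq CR^{k+1}$ on $\sn$. At a maximum point of $h$ we have $b\leq RI$, so $R\leq C$. At a minimum point we have $b\geq rI$, so $r^k\leq Cr^{k+1}$ and $r\geq1/C$.
\end{proof}

Next we bound the principal radii from above.

\begin{theo}\label{C2}
Every solution satisfies $H=\tr b\leq C$.
\end{theo}

All third order terms in the proof are handled by the following inequality.

\begin{lem}\label{Key}
Let $\lambda_1,\dots,\lambda_n>0$. For every index $i$ and every $y\in\R^n$,
\[
\frac{a_i}{H}\Bigl(\sum_jy_j\Bigr)^2\leq B(y,y)+\sum_jc_{ij}y_j^2.
\]
\end{lem}

\begin{proof}
Let $E_1,\dots,E_n$ be the standard basis of $\R^n$, and put
\[
\theta=1-a_i\lambda_i\in[0,1],\qquad v=\theta\lambda+\lambda_iE_i.
\]
Proposition \ref{Basic} gives $B(\lambda,E_j)=a_j$ and then
\[
B(v,E_j)=\theta a_j+\lambda_i(a_ia_j-c_{ij})=a_j-c_{ij}\lambda_i=a_i-c_{ij}\lambda_j
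\]
for every $j$, including $j=i$. Hence
\begin{equation}\label{rep}
a_i\sum_jy_j=B(v,y)+\sum_jc_{ij}\lambda_jy_j\qquad\text{for all }y\in\R^n.
\end{equation}
Now $B(v,\lambda)=k\theta+1-\theta\geq1$ and $\lambda_iB(v,E_i)=1-\theta$, so
\[
B(v,v)=\theta B(v,\lambda)+1-\theta\leq B(v,\lambda).
\]
Together with \eqref{rep} for $y=\lambda$, this shows that $B(v,v)+\sum_jc_{ij}\lambda_j^2\leq a_iH$. Since $B\geq0$ and $c_{ij}\geq0$, the Cauchy-Schwarz inequality applies to the right side of \eqref{rep} and gives
\begin{align*}
a_i^2\Bigl(\sum_jy_j\Bigr)^2
&\leq\Bigl(B(v,v)+\sum_jc_{ij}\lambda_j^2\Bigr)\Bigl(B(y,y)+\sum_jc_{ij}y_j^2\Bigr)\\
&\leq a_iH\Bigl(B(y,y)+\sum_jc_{ij}y_j^2\Bigr).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{C2}]
Let $y^i=(b_{11;i},\dots,b_{nn;i})$. Sum \eqref{Q} over $\xi=\nabla_lb$, and among the nonnegative terms $c_{ij}b_{ij;l}^2$ keep those with $l=j$. As $b_{ij;j}=b_{jj;i}$, Lemma \ref{Key} gives
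\[
\sum_lQ(\nabla_lb)\geq\sum_i\Bigl(B(y^i,y^i)+\sum_jc_{ij}b_{jj;i}^2\Bigr)\geq\frac1H\sum_ia_iH_i^2.
\]
Summing the second identity in \eqref{Lb} over $l$, we obtain \eqref{AY}:
\[
L\log H=\frac{LH}{H}-\frac1{H^2}\sum_ia_iH_i^2\geq\frac{\Delta\psi-nk}{H}.
\]

By \eqref{rho} and Lemma \ref{C0}, $\Delta\psi\geq\langle V,\nabla H\rangle-C(1+H^2)$. Wherever $H\geq1$, we therefore have
\[
L\log H\geq\langle V,\nabla\log H\rangle-CH.
\]
Moreover, \eqref{Lrho} and Proposition \ref{Basic}(iii) give
\[
L\rho^2\geq\langle V,\nabla\rho^2\rangle+\frac{2k}{n}H-C.
\]
Consider a maximum point of $\log H+A\rho^2$, where $A>0$. If $H\geq1$ there, the terms containing $V$ cancel, and
\[
0\geq\Bigl(\frac{2k}{n}A-C\Bigr)H-CA.
\]
For a fixed large $A$, it follows that $H\leq C$ at the maximum point. Since $\rho$ is bounded, $H\leq C$ on $\sn$.
\end{proof}

We now know that $b$ lies in the set $\{0\leq b\leq CI,\ \sigma_k(b)\geq1/C\}$, which is a compact subset of $\Gamma_k$. Hence, by Proposition \ref{Reg},
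\begin{equation}\label{C3}
1/C\leq a_i\leq C,\qquad c_{ij}\leq C,\qquad\|h\|_{C^3}\leq C.
\end{equation}
These bounds lead to a uniform version of the full rank theorem.

\begin{theo}\label{Rank}
Every solution satisfies $b\geq I/C$.
\end{theo}

\begin{proof}
For $k=n$ this follows from $\det b\geq1/C$ and Theorem \ref{C2}. Let $k<n$. Fix a point and an index $l$, and put $\varepsilon_l=\lambda_l+\sum_i|b_{ll;i}|$. Using $h_{ll}=\lambda_l-h$ and $g_{ll}+g\geq0$, we compute
\[
\varphi_{ll}-\frac{\varphi_l^2}{k}-k
=\frac{m\lambda_l}{h}-(k+m)\frac{g_{ll}+g}{g}
-\frac{m(k+m)}{k}\Bigl(\frac{g_l}{g}-\frac{h_l}{h}\Bigr)^2\leq C\lambda_l.
\]
By \eqref{rho}, $|(\log\rho)_l|+|(\log\rho)_{ll}|\leq C\varepsilon_l$. Hence $\psi_{ll}-k\leq\psi_l^2/k+C\varepsilon_l$, and \eqref{Lb} gives
\[
\sum_ia_ib_{ll;ii}\leq Q(\nabla_lb)+\frac1k\Bigl(\sum_ia_ib_{ii;l}\Bigr)^2+C\varepsilon_l.
\]
Replace the $l$-th row and column of $\nabla_lb$ by zeros. The entries removed are $b_{il;l}=b_{ll;i}$, so by \eqref{C3} the right side changes by at most $C\varepsilon_l$. Proposition \ref{Inv}, applied to the new matrix, yields
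\begin{equation}\label{low}
\sum_ia_ib_{ll;ii}\leq2\sum_i\sum_{j\neq l}\frac{a_i}{\lambda_j}b_{ij;l}^2+C\varepsilon_l.
\end{equation}

Let $T=\tr b^{-1}$. Then $T_i=-\sum_l\lambda_l^{-2}b_{ll;i}$, so $T_i^2\leq T\sum_l\lambda_l^{-3}b_{ll;i}^2$. Differentiating again and using \eqref{low}, we get
\begin{align*}
LT&=\sum_l\frac1{\lambda_l^2}\Bigl(2\sum_{i,j}\frac{a_i}{\lambda_j}b_{ij;l}^2-\sum_ia_ib_{ll;ii}\Bigr)
\geq\sum_l\frac1{\lambda_l^2}\Bigl(2\sum_i\frac{a_i}{\lambda_l}b_{ll;i}^2-C\varepsilon_l\Bigr)\\
&\geq\frac32\sum_{i,l}\frac{a_i}{\lambda_l^3}b_{ll;i}^2-CT
\geq\frac3{2T}\sum_ia_iT_i^2-CT.
\end{align*}
To pass to the second line we used $C|b_{ll;i}|\leq\frac{a_i}{2\lambda_l}b_{ll;i}^2+\frac{C^2}{2a_i}\lambda_l$ and $a_i\geq 1/C$. It follows that
\begin{equation}\label{LT}
L\log T\geq\frac1C|\nabla\log T|^2-C.
\end{equation}

Let $\pm e$ be minimum points of $h$, and let $z(x)=\langle x,e\rangle$. We have $b\geq rI$ at $\pm e$ and $|\nabla b|\leq C$. So there is $\delta>0$, depending only on $n,k,p,q$ and $f$, such that $T\leq C$ on the two caps $\{z^2\geq1-\delta\}$. Outside these caps, $|\nabla z|^2=1-z^2>\delta$. Also $|Lz|\leq C$. If $\log T+Az$, with $A>0$, has a maximum outside the caps, then $\nabla\log T=-A\nabla z$ there, and \eqref{LT} gives
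\[
0\geq\frac{\delta A^2}{C}-C-CA.
\]
This is false for a fixed large $A$. The maximum is therefore attained in the caps, and $T\leq Ce^{2A}$ on $\sn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Fix $\alpha\in(0,1)$. Let $\mathcal X$ and $\mathcal Y$ consist of the even functions in $C^{2,\alpha}(\sn)$ and $C^\alpha(\sn)$, respectively, and let
\[
\mathcal O=\{h\in\mathcal X:\ h>0,\ \nabla^2h+hI>0\}.
\]
Define $\Phi(t,h)$ as the logarithm of the left side of \eqref{Et} minus the logarithm of the right side. This is a smooth map from $[0,1]\times\mathcal O$ to $\mathcal Y$. The derivative $D_h\Phi$ differs from the isomorphism $L-1:\mathcal X\to\mathcal Y$ by terms of order at most one and by a term of rank at most one, which comes from $\bar h$. These terms are compact, so $D_h\Phi$ is Fredholm of index zero.

The zeros of $\Phi$ are smooth by Proposition \ref{Reg}. By Lemma \ref{C0}, \eqref{C3} and Theorem \ref{Rank}, they satisfy $h\geq1/C$, $\|h\|_{C^3}\leq C$ and $b\geq I/C$. Hence $\Phi^{-1}(0)$ is a compact subset of $[0,1]\times\mathcal O$.

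At $t=0$, \eqref{Et} reads $\sigma_k(b)=\binom nkh^{k+1}$. At a maximum and at a minimum point of $h$ it gives $R^{k+1}\leq R^k$ and $r^{k+1}\geq r^k$. Thus $h\equiv1$ is the only zero of $\Phi(0,\cdot)$. The derivative there is
\[
D_h\Phi(0,1)=\frac kn(\Delta+n)-(k+1)=\frac kn\Delta-1,
\]
which is invertible.

Proposition \ref{Deg} now provides a smooth $h\in\mathcal O$ with
\[
\sigma_k(b)=\mu fh^{p-1}\rho^{k+1-q},\qquad\mu=\binom nk\bar h^{\,1+q-p}>0.
\]
The two sides of \eqref{PQ} are homogeneous in $h$ of degrees $k$ and $k+p-q$. Since $p\neq q$, the function $\mu^{1/(p-q)}h$ is the required solution.
\end{proof}

\end{document}
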